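# Sharp moment–entropy inequalities for symmetric log-concave distributions: all moments and all Rényi orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madiman, Nayar and Tkocz proved that the uniform law minimizes entropy among symmetric log-concave random variables with a given $p$-th absolute moment when $0<p\le2$. We determine the sharp constant and all minimizers for every $p>-1$. The minimizer is uniform up to the threshold $p_1\approx2.615$ that they conjectured, and Laplace beyond it. More generally, we treat all moments and all Rényi orders, in every dimension, for log-concave densities that depend only on a norm. For Rényi entropies, two further kinds of minimizer occur: truncated exponentials and flat-topped exponentials.

## 1. Introduction

For a random vector $X$ with density $\varrho$, let $h_q(X)=\frac1{1-q}\log\int\varrho^q$ and $h(X)=h_1(X)=-\int\varrho\log\varrho$. Let $\sigma_p(X)=(\mathbb E\|X\|^p)^{1/p}$. Throughout, expressions at $p=0$ or $q=1$ are understood as limits.

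### Previous results

Madiman, Nayar and Tkocz [MNT] proved that every symmetric log-concave random variable satisfies
$$h(X)\ge\log\sigma_p(X)+\log\big[2(p+1)^{1/p}\big],\qquad 0<p\le2. \tag{1}$$
They observed that, for $p>0$, this inequality requires $\log\Gamma(p+2)\le p$. They conjectured that this condition is sufficient (see the remark ending their Section 4).

Białobrzeski and Nayar [BN] settled the case $p=2$ for all Rényi orders. The minimizer is uniform for $q<q^*\approx1.241$ and Laplace for $q>q^*$. Standard comparisons of moments and of Rényi entropies extend their result to the quadrants $\{p\le2,\ q\le q^*\}$ and $\{p\ge2,\ q\ge q^*\}$. Neither quadrant contains the Shannon case with $p>2$.

There is further work under a covariance constraint. Without symmetry, the one-sided exponential is the minimizer on the line [MNR], and the preprint [O] extends this to products of exponentials in $\mathbb R^n$. For general even log-concave densities in $\mathbb R^n$, Kipp and Milman [KM] obtain explicit non-sharp bounds. The cube is conjectured to be extremal in that class, and we do not address that conjecture.

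### New results

**Theorem 1.** *Let $X$ be a symmetric log-concave random variable with a density. For every $p>-1$,*
$$h(X)\ge\log\sigma_p(X)+\log\min\left\{2(p+1)^{1/p},\ \frac{2e}{\Gamma(p+1)^{1/p}}\right\}.$$
*Let $p_1\approx2.615$ be the positive root of $\log\Gamma(p+2)=p$. Equality holds exactly for uniform laws if $p<p_1$, exactly for Laplace laws if $p>p_1$, and exactly for these two families if $p=p_1$.*

Thus (1) holds if and only if $p\le p_1$, which proves the conjecture of [MNT].

Theorem 1 is a special case of a result in all dimensions. Fix a norm on $\mathbb R^n$ with unit ball $B$. A *profile* is a nonincreasing log-concave function $f:[0,\infty)\to[0,\infty)$ with $0<\int f<\infty$. Let $X_f$ have density proportional to $f(\|x\|)$. For $n=1$ this gives all symmetric log-concave densities. For the Euclidean norm it gives all rotation-invariant log-concave densities.

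For $p>-n$ and $0<q<\infty$, define
$$\Delta_{p,q}(f)=\log|B|+n\log\Big[\big(1+\tfrac pn\big)^{1/p}\sigma_p(X_f)\Big]-h_q(X_f),\qquad C_n(p,q)=\sup_f\Delta_{p,q}(f).$$
The sharp moment–entropy inequality is $\Delta_{p,q}\le C_n(p,q)$. With $M_\alpha(s)=\alpha\int_0^\infty r^{\alpha-1}f(r)^s\,dr$, polar integration gives
$$\Delta_{p,q}(f)=\frac np\log\frac{M_{n+p}(1)}{M_n(1)}+\frac1{q-1}\log\frac{M_n(q)}{M_n(1)^q}. \tag{2}$$
This does not depend on the norm. It is unchanged by dilating $f$ or multiplying $f$ by a constant, and we identify profiles related in this way or equal almost everywhere.

The *uniform* profile $\mathbf 1_{[0,1)}$ has $\Delta_{p,q}=0$. Put
$$f_{a,L}(r)=e^{-(r-a)_+}\mathbf 1_{\{r<L\}},\qquad 0\le a<L\le\infty .$$
At the *exponential* profile $f_{0,\infty}$, the value of $\Delta_{p,q}$ is
$$E_n(p,q)=\frac np\log\frac{\Gamma(n+p+1)}{n!}-\log n!-\frac{n\log q}{q-1}.$$

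**Theorem 2.** *Let $n\ge1$, $p>-n$ and $0<q<\infty$. The supremum $C_n(p,q)$ is attained, and every non-uniform extremizer is of the form $f_{a,L}$. Moreover:*

1. *if $q\ge1$, then $L=\infty$;*
2. *if $p\ge1$, then $a=0$;*
3. *if $\max\{p,q\}\le1$, or if $q(n+p)\le n$, then the uniform profile is the only extremizer.*

So for every $(n,p,q)$, the sharp constant is the supremum of an explicit function of at most one variable. In the following cases it has a closed form.

**Theorem 3.** *We have*
$$C_n(p,q)=\max\{0,E_n(p,q)\},$$
*and every extremizer is uniform or exponential, in each of these cases:*

- *(a) $p\ge1$ and $q\ge1$;*
- *(b) $q=1$ and $p>-n$;*
- *(c) $n=1$, $q\ge1$ and $pq\ge1$.*

*On the other hand, the exponential profile is not an extremizer if $q<1$ or if $p(q+q^2+\dots+q^n)<n$.*

In particular, on the line the Laplace law minimizes $h_q$ at fixed $\sigma_p$ if and only if $q\ge1$, $pq\ge1$ and $E_1(p,q)\ge0$. The case $n=1$, $p=2$ recovers [BN]. Section 7 shows that the truncated and flat-topped extremizers really occur.

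The reduction to the family $f_{a,L}$ adapts the degrees-of-freedom method of Fradelizi and Guédon [FG], with the test functions used in [MNT]. Stationarity conditions were used to simplify extremizers of a related problem in [FGR]. The new step here is a second-variation argument. It excludes truncation and flat tops by integration by parts, and it replaces the two-point inequality of [MNT].

## 2. Existence and optimality conditions

Write
$$t=q-1,\qquad D=q(n+p)-n=nt+pq,\qquad u_s(z)=\frac{z^s-1}{s},\quad u_0(z)=\log z .$$

**Existence.** Normalize a profile by $f(0)=1$ and $\int_0^\infty f=1$. If $f(r)=e^{-v}$, log-concavity gives
$$1\ge r\,\frac{1-e^{-v}}v\ge\frac r{1+v}.$$
Hence $f(r)\le\min\{1,e^{1-r}\}$. By Helly's selection theorem, a maximizing sequence has a pointwise convergent subsequence. By dominated convergence, its limit is a profile attaining $C_n(p,q)$.

**The Lagrangian.** Fix an extremizer $f$, positive on $[0,L)$ and zero on $(L,\infty)$. Put
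$$W(r)=n\,u_p\big(r/\sigma_p(X_f)\big).$$
Then $W'$ is a positive multiple of $r^{p-1}$, and
$$rW'=pW+n. \tag{3}$$
Keeping $W$ fixed, define for any profile $\tilde f$
$$Z=\int\tilde f\,r^{n-1}dr,\qquad U=\int W\tilde f\,r^{n-1}dr,\qquad S=\int\tilde f\,u_t(\tilde f)\,r^{n-1}dr,\qquad \Lambda=U+S-Z .$$
At $\tilde f=f$ we have $U=0$. After multiplying $f$ by a constant, we may also assume $S=0$ there. Up to an additive constant,
$$\Delta_{p,q}(\tilde f)=\frac np\log\Big(1+\frac{pU}{nZ}\Big)+\frac1t\log\Big(1+\frac{tS}Z\Big)-\log Z. \tag{4}$$
Dots will denote derivatives at $\varepsilon=0$ along a curve of profiles $f_\varepsilon$ with $f_0=f$. By (4), $\dot\Delta=\dot\Lambda/Z$.

**Lemma 4.** *Let $\mathcal V$ be a vector space. Suppose each $v\in\mathcal V$ determines a curve of profiles $f_\varepsilon$, defined for small $|\varepsilon|$, along which $Z,U,S$ are $C^2$. Suppose $\dot U$ and $\dot S$ are linear in $v$. Then $\dot\Lambda=0$. If moreover $\ddot\Lambda>0$ for all $v\ne0$, then $\dim\mathcal V\le2$, and $\dim\mathcal V\le1$ when $D\le0$.*

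*Proof.* Maximality gives $\dot\Lambda=0$, that is, $\dot Z=\dot U+\dot S$. Differentiating (4) twice then gives
$$0\ge Z^2\ddot\Delta=Z\ddot\Lambda-(\dot U+\dot S)^2-\frac pn\dot U^2-t\dot S^2=Z\ddot\Lambda-\frac1q(\dot U+q\dot S)^2-\frac D{nq}\dot U^2 .$$
So $\ddot\Lambda\le0$ on the subspace $\{\dot U=\dot S=0\}$. If $D\le0$, the same holds on the subspace $\{\dot U+q\dot S=0\}$. ∎

On $(0,L)$, set
$$V=-\log f,\qquad w=r^{n-1}f,\qquad y=f^t,\qquad \chi=W+q\,u_t(f).$$
The integrand of $\Lambda$ is $\psi(r,\log\tilde f(r))$, where $\psi(r,v)=r^{n-1}e^v\big(W(r)+u_t(e^v)-1\big)$. At $v=\log f(r)$,
$$\psi=w(\chi-y),\qquad \psi_v=w\chi,\qquad \psi_{vv}=w(\chi+qy). \tag{5}$$

Call a function on $[0,L)$ *admissible* if it is convex and nondecreasing, or equivalently if its even extension is convex. For admissible $\phi$ with $|\phi|\le C(1+|V|)^2$, the functions $fe^{-\varepsilon\phi}$ with $\varepsilon\ge0$ are profiles. So are the functions $f^{1+\varepsilon}$ with $|\varepsilon|<1$. Hence
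$$\int_0^Lw\chi\,\phi\ge0,\qquad\int_0^Lw\chi\,V=0. \tag{6}$$

Note that $r\le C(1+|V(r)|)$ on $[0,L)$. Here and below, differentiation under the integral is justified by domination by a multiple of $r^{n-1}(1+|W|)f^{\min(1,q)/2}$. This function is integrable because $p>-n$.

## 3. Reduction to the family $f_{a,L}$

Let $V'$ be the right derivative of $V$. Suppose that $0<V'(r_1)<V'(r_2)$ for some $0<r_1<r_2<L$, and put
$$V_i(r)=\int_0^r\min\{V'(s),V'(r_i)\}\,ds,\qquad i=1,2 .$$
The right derivatives of $V_1$ and $V_2$ are equal and positive at $r_1$, and they differ at $r_2$. So $1,V_1,V_2$ are linearly independent. Let $\eta\ne0$ lie in their span. Both $V_i$ and $V-V_i$ are admissible, so $fe^{\varepsilon\eta}$ is a profile for small $|\varepsilon|$.

Extend all functions evenly. The measure $\eta''$ is supported in $[-r_2,r_2]$, and $|\eta''|$ is bounded by a multiple of $V''$. Hence, for some $C$,
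$$(\eta^2)''=2(\eta')^2+2\eta\eta''\ge-CV''.$$
Thus $\eta^2+CV$ is admissible, and (6) gives $\int w\chi\eta^2\ge0$. By (5),
$$\ddot\Lambda=\int_0^Lw(\chi+qy)\eta^2>0$$
on a three-dimensional space. This contradicts Lemma 4.

Therefore $V'$ takes at most one positive value on $(0,L)$. Either $f$ is uniform or, after a dilation, $f=c\,f_{a,L}$ for some $c>0$. We assume the latter in Sections 4 and 5. On $(a,L)$ we then have
$$w'=\Big(\frac{n-1}r-1\Big)w,\qquad y'=-ty,\qquad\chi'=W'-qy. \tag{7}$$

## 4. The second variation

For $\tau,\delta\in\mathbb R$ and an affine function $\eta$, consider
$$f_\varepsilon(r)=c\,\exp\Big(\min\{\varepsilon\tau,\ a-r+\varepsilon\eta(r)\}\Big)\mathbf 1_{\{r<L+\varepsilon\delta\}} .$$
These are profiles for small $|\varepsilon|$. If $a=0$, keep only the second entry of the minimum and omit all terms containing $\tau$ below. If $L=\infty$, omit $\delta$ and all boundary terms at $L$.

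By (5),
$$\dot\Lambda=\tau\int_0^aw\chi+\int_a^Lw\chi\eta+\delta\,w(L)\big(\chi(L)-y(L)\big).$$
This vanishes for all parameters, so
$$\int_0^aw\chi=0,\qquad\int_a^Lw\chi\eta=0\ \text{ for affine }\eta,\qquad\chi(L)=y(L)>0\ \text{ if }L<\infty. \tag{8}$$

If $a>0$, then $\chi'=W'$ on $(0,a)$. Integrating the first condition in (8) by parts gives
$$A:=\chi(a)=\frac{aW'(a)}{n+p}>0. \tag{9}$$

By (6), $\int w\chi\,(r-z)_+\,dr\ge0$ for every $z\in(a,L)$. Combine this with (8) and Taylor's formula
$$\phi(r)=\phi(a)+\phi'(a)(r-a)+\int_a^L\phi''(z)(r-z)_+\,dz .$$
For the convex functions $r^2$ and $1/r$ we obtain
$$K:=\int_a^Lw\chi\,r^2\ge0,\qquad J:=\int_a^L\frac{w\chi}r\ge0\quad(\text{the latter when }a>0). \tag{10}$$

The second variation is
$$\begin{aligned}\ddot\Lambda={}&q\tau^2\int_0^awy+\int_a^Lw(\chi+qy)\eta^2-w(a)A\,\big(\tau-\eta(a)\big)^2\\&+w(L)\Big[2y(L)\eta(L)\delta+\big(W'(L)-y(L)\big)\delta^2\Big].\end{aligned} \tag{11}$$
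The terms arise as follows.

- The two integrals come from (5) and (8), with the break points held at $a$ and $L$.
- The corner moves to $a_\varepsilon=a+\varepsilon(\eta(a)-\tau)+O(\varepsilon^2)$. Between $a$ and $a_\varepsilon$, taking the minimum lowers the logarithm of the profile by $(1+O(\varepsilon))|r-a_\varepsilon|$. This changes $\Lambda$ by $-\frac12\varepsilon^2w(a)A(\tau-\eta(a))^2+o(\varepsilon^2)$.
- At $L$, the function $w(\chi-y)$ vanishes and has derivative $w(W'-y)$, by (7) and (8). So moving the endpoint changes $\Lambda$ by $\varepsilon^2w\big[y\eta\delta+\frac12(W'-y)\delta^2\big]+o(\varepsilon^2)$, evaluated at $L$.

Take $\tau=\eta(a)$ and $\delta=0$. Since $\int_a^Lw\chi\eta^2=(\eta')^2K\ge0$, the form (11) is positive definite on this two-dimensional space. By Lemma 4, **a non-uniform extremizer can exist only if $D>0$**. We assume $D>0$ in the next section.

## 5. Excluding truncation and flat tops

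We use an elementary fact about the reproducing kernel of affine functions.

**Lemma 5.** *Let $\nu$ be a finite measure on $(a,L)$ with positive density and finite second moment. Let $b\in\{a,L\}$ be a finite endpoint. There is an affine function $g$ such that $\int g\eta\,d\nu=\eta(b)$ for all affine $\eta$. It has the following properties.*

- *(i) $g(b)\ge1/\nu((a,L))$. The function $g$ increases in the direction of $b$, and it is negative at the other endpoint if that endpoint is finite.*
- *(ii) If $\ell$ is convex and continuous up to $b$, and $g\ell$ is integrable, then $\int g\ell\,d\nu\le\ell(b)$.*
- *(iii) If $\beta>\alpha^2g(b)$, then the form $\int\eta^2d\nu+2\alpha\eta(b)s+\beta s^2$ is positive definite on the three-dimensional space of pairs $(\eta,s)$.*

*Proof.* Let $m$ and $v$ be the mean and variance of the normalized measure. Take
$$g(r)=\frac{1+(b-m)(r-m)/v}{\nu((a,L))}.$$
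Since $\int g(r)(r-b)\,d\nu=0$, the function $g$ has a zero $r_0\in(a,L)$. This gives (i).

For (ii), let $\eta$ be the affine function agreeing with $\ell$ at $b$ and $r_0$. Then $g(\ell-\eta)\le0$ on $(a,L)$, so $\int g\ell\,d\nu\le\eta(b)=\ell(b)$.

The form in (iii) equals $\int(\eta+\alpha sg)^2d\nu+(\beta-\alpha^2g(b))s^2$. ∎

### If $q\ge1$, then $L=\infty$

Suppose $t\ge0$ and $L<\infty$. Let $d\nu=qyw\,dr$ on $(a,L)$, and let $g$ be given by Lemma 5 with $b=L$. On the subspace $\tau=\eta(a)$, (10) and (11) give
$$\ddot\Lambda\ge\int\eta^2d\nu+w(L)\Big[2y(L)\eta(L)\delta+\big(W'(L)-y(L)\big)\delta^2\Big].$$
Put $\theta=w(L)y(L)g(L)$. By Lemma 5(iii), we contradict Lemma 4 once we show
$$\frac{W'(L)}{y(L)}>1+\theta. \tag{12}$$

By (3) and (7), on $(a,L)$ we have
$$\ell:=\frac{r\chi'-p\chi}{qy}=\frac nqf^{-t}-p\,u_t(f)f^{-t}-r,\qquad \ell'=\frac Dqf^{-t}-1,\qquad\ell''=\frac{tD}qf^{-t}\ge0 .$$
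Using $(rw)'=(n-r)w$ and the orthogonality in (8), we get
$$\big[rw\chi g\big]_a^L=\int_a^Lw\big[(n-r)\chi g+r\chi g'+r\chi'g\big]=-g'K+\int g\ell\,d\nu\le\ell(L).$$
The last step uses $g'>0$, (10) and Lemma 5(ii).

At $r=a$ we have $rw\chi g\le0$. For $a>0$ this follows from (9) and Lemma 5(i). For $a=0$ the limit is zero because $p>-n$. Since $\chi(L)=y(L)$, we obtain
$$L\theta\le\ell(L)=\frac{LW'(L)}{q\,y(L)}-L-\frac pq,\qquad\text{that is,}\qquad\frac{W'(L)}{y(L)}\ge q(1+\theta)+\frac pL. \tag{13}$$

Next, $(ryw)'=(n-qr)yw$, so
$$L\,y(L)w(L)\ge(n-qL)\int_a^Lyw .$$
Together with $g(L)\ge1/\big(q\int_a^Lyw\big)$, this gives $1+\theta\ge n/(qL)$. Now (13) yields
$$\frac{W'(L)}{y(L)}-(1+\theta)\ge t(1+\theta)+\frac pL\ge\frac{nt+pq}{qL}=\frac D{qL}>0 .$$
This proves (12). Hence $L=\infty$.

### If $p\ge1$, then $a=0$

Suppose $p\ge1$ and $a>0$. Now let $d\nu=wW'\,dr$ on $(a,L)$, and let $g$ be given by Lemma 5 with $b=a$. By (7),
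$$w(\chi+qy)=wW'+\frac{n-1}r\,w\chi-(w\chi)' .$$
Multiply by $\eta^2$, integrate by parts and use (8). This gives
$$\int_a^Lw(\chi+qy)\eta^2=\int\eta^2d\nu+(n-1)J\,\eta(0)^2+w(a)A\,\eta(a)^2-w(L)y(L)\eta(L)^2 .$$
Substitute this into (11) on the subspace $\delta=\eta(L)$. The terms at $L$ sum to $w(L)W'(L)\eta(L)^2\ge0$, and $J\ge0$. Hence
$$\ddot\Lambda\ge\int\eta^2d\nu+w(a)\Big[2A\,\eta(a)\tau+\Big(\frac{aq\,y(a)}n-A\Big)\tau^2\Big].$$
By Lemma 5(iii), we contradict Lemma 4 once we show
$$1+w(a)A\,g(a)<\frac{aq\,y(a)}{nA}. \tag{14}$$

On $(a,L)$ we have $\chi'+t\chi=W'+tW-q$. So, by (3),
$$\ell_*:=\frac{\chi'+t\chi}{W'}=1+\frac{tr}p-\frac D{pW'} .$$
This function is concave, because $D>0$, $p\ge1$, and $1/W'$ is a positive multiple of $r^{1-p}$. By (7) and (8),
$$\big[w\chi g\big]_a^L=(n-1)J\,g(0)+\int g\ell_*\,d\nu\ge\ell_*(a).$$
Here we used $g(0)>g(a)>0$ and applied Lemma 5(ii) to $-\ell_*$.

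At $L$ we have $w\chi g\le0$, by (8) and Lemma 5(i). If $L=\infty$, the limit is zero. Therefore $-w(a)Ag(a)\ge\ell_*(a)$. By (7) and (9), this says
$$1+w(a)A\,g(a)\le\frac{q\,y(a)-tA}{W'(a)}=\frac{a\,\big(q\,y(a)-tA\big)}{(n+p)A}.$$
So (14) follows if $pq\,y(a)+ntA>0$.

The definition of $\chi$ gives $tA=tW(a)+q(y(a)-1)$. Equations (3) and (9) give $(n+p)A=pW(a)+n$. Eliminating $W(a)$, we find
$$pq\,y(a)+ntA=nt+pq=D>0 .$$
This proves (14). Hence $a=0$.

## 6. Proofs of the theorems

Sections 2–5 prove Theorem 2, except for the case $\max\{p,q\}\le1$ of part 3. Parts 1 and 2 together give Theorem 3(a).

**The case $\max\{p,q\}\le1$.** By the layer-cake formula (Khinchine's representation), $X_f$ has the law of $RY$, where $Y$ is uniform on $B$ and $R>0$ is independent of $Y$. Thus
$$(1+p/n)^{1/p}\sigma_p(X_f)=\sigma_p(R),$$
which is nondecreasing in $p$. Also, $h_q$ is nonincreasing in $q$. Hence $\Delta_{p,q}\le\Delta_{1,1}$. Now
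$$e^{E_n(1,1)}=\frac{(n+1)^n}{n!\,e^n}=\prod_{j=1}^n\frac{(1+1/j)^j}e<1 .$$
By Theorem 3(a), $\Delta_{1,1}(f)<0$ unless $f$ is uniform. This completes Theorem 2. Together with (a), it also proves Theorem 3(b).

**Proof of Theorem 1.** For the exponential profile, $R$ has density $r^ne^{-r}/n!$, and
$$E_n(p,q)=n\log\sigma_p(R)-\log n!-\frac{n\log q}{q-1}. \tag{15}$$
This is continuous and strictly increasing in $p$, and it tends to infinity with $p$. So $E_n(\cdot,1)$ has a unique zero $p_n$, and $p_n>1$. Since $E_1(p,1)=\frac1p\log\Gamma(p+2)-1$, Theorem 1 is the case $n=1$ of Theorem 3(b). ∎

**Proof of Theorem 3(c).** By (a) we may assume $q>1$. Put $k=1/q\le p$. By Theorem 2, it suffices to show that $F(a)=\Delta_{p,q}(f_{a,\infty})$ has no local maximum on $(0,\infty)$. By (2),
$$F(a)=\frac1p\log\frac{M(a)}{a+1}+\frac1{q-1}\log\frac{a+k}{(a+1)^q},\qquad M(a)=e^a\int_a^\infty r^{p+1}e^{-r}dr .$$
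Since $M'=M-a^{p+1}$,
$$F'(a)=\frac ap\left[\frac{a+k-p}{(a+1)(a+k)}-\frac{a^p}{M(a)}\right].$$
This is negative for $0<a\le p-k$. For $a>p-k$ it has the sign of
$$G(a)=e^{-a}\left[M(a)-\frac{a^p(a+1)(a+k)}{a+k-p}\right].$$
Differentiation gives
$$G'(a)=\frac{p\,e^{-a}a^{p-1}}{(a+k-p)^2}\,P(a),\qquad P(a)=a(a+1)-(a+k-p)\big((1+k)a+k\big).$$
The quadratic $P$ has leading coefficient $-k<0$, and $P(p-k)\ge0$. So on $(p-k,\infty)$ the function $G$ strictly increases on a possibly empty initial interval, and then strictly decreases to $G(\infty)=0$. Hence $F'$ is either positive throughout, or has a single zero at which it passes from negative to positive. In both cases $F$ has no local maximum. ∎

**Proof of the last assertion of Theorem 3.** Suppose $f=ce^{-r}$ is an extremizer. By (6) and (8),
$$\int_0^\infty w\chi\,(z-r)_+\,dr=\int_0^\infty w\chi\,(r-z)_+\,dr\ge0\qquad\text{for all }z>0 .$$
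So $\chi$ cannot be negative throughout a neighbourhood of $0$ or of $\infty$.

If $q<1$, then $u_t(f)\to-\infty$ exponentially fast as $r\to\infty$. Thus $\chi\to-\infty$, a contradiction.

If $p\le0$, then $\chi(0+)=-\infty$, again a contradiction.

If $p>0$, the normalization $S=0$ gives $c^t=q^n$, or $c=e^n$ when $q=1$. Hence
$$\chi(0)=-\frac np+q+q^2+\dots+q^n,$$
and this must be nonnegative. ∎

## 7. Consequences

**All four kinds of extremizer occur in every dimension.** Uniform and exponential extremizers occur by Theorem 3(b).

Fix $q<1$. By (15), $E_n(p,q)>0$ for large $p$, so the uniform profile is not extremal. By Theorem 3, neither is the exponential. So for large $p$ every extremizer is a truncated exponential $f_{0,L}$ with $L<\infty$.

Now fix $-n<p\le0$. In (15) we have $\sigma_p(R)^n>\sigma_{-n}(R)^n=n!$, so $E_n(p,q)>0$ for large $q$. By the same reasoning, for large $q$ every extremizer is a flat-topped exponential $f_{a,\infty}$ with $a>0$.

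**Shannon entropy in dimension $n$.** For any norm, the uniform law on a ball minimizes $h(X_f)$ at fixed $\sigma_p(X_f)$ exactly when $p\le p_n$. The law with density proportional to $e^{-\lambda\|x\|}$ does so exactly when $p\ge p_n$.

We have $p_n>2$ for all $n$. This is the inequality $((n+1)(n+2))^{n/2}<n!\,e^n$, which is checked directly for $n\le3$. For $n\ge4$, the left side is at most $(n+\frac32)^n\le e^{3/2}n^n<\sqrt{2\pi n}\,n^n$, and Stirling's bound applies.

Consequently, every rotation-invariant log-concave random vector in $\mathbb R^n$ with a density satisfies
$$h(X)\ge\log|B_2^n|+\frac n2\log\Big(\frac{n+2}n\,\mathbb E|X|^2\Big),$$
with equality only for the uniform law on a centred Euclidean ball.
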